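\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{\textbf{A short existence proof for singular \\ quasilinear convective systems in $\R^N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Guarnotta, Marano, and Moussaoui provides a positive entire solution, both weak and strong, to a singular quasilinear system with convection terms. We give a short proof of it under weaker hypotheses. The reactions are truncated, an explicit sub-solution keeps the approximating solutions positive, and one pointwise inequality yields both their energy bound and their strong convergence in the whole space. Second-order regularity enters only at the end, to recognize the weak solution as a strong one.
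\end{abstract}

\section{Introduction and main result}
This note concerns the system
\begin{equation}\label{prob}\tag{${\rm P}$}
\left\{
\begin{alignedat}{2}
-\Delta_p u &= f(x,u,v,\nabla u,\nabla v) \;\; &&\mbox{in}\;\;\R^N,\\
-\Delta_q v &= g(x,u,v,\nabla u,\nabla v) \;\; &&\mbox{in}\;\;\R^N,\\
u,v &> 0 \;\; &&\mbox{in}\;\;\R^N.
\end{alignedat}
\right.
\end{equation}
Here $N\geq 2$, $1<p,q<N$, and $\Delta_r z:={\rm div}(|\nabla z|^{r-2}\nabla z)$. The Carath\'eodory functions $f,g:\R^N\times(0,+\infty)^2\times\R^{2N}\to(0,+\infty)$ may blow up as $u\to0^+$ and $v\to0^+$, respectively.

We work in $X:=\mathcal{D}^{1,p}_0(\R^N)\times\mathcal{D}^{1,q}_0(\R^N)$, a product of Beppo Levi spaces, and adopt the terminology of \cite{GMM}. Let $(u,v)\in X$ have a.e. positive components. Then $(u,v)$ is:
\begin{itemize}
\item[1)] a \emph{weak solution} of \eqref{prob} if, for all $(\phi_1,\phi_2)\in X$,
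\begin{equation*}
\begin{split}
\int_{\R^N}|\nabla u|^{p-2}\nabla u\nabla\phi_1\dx&=\int_{\R^N}f(\cdot,u,v,\nabla u,\nabla v)\phi_1\dx,\\
\int_{\R^N}|\nabla v|^{q-2}\nabla v\nabla\phi_2\dx&=\int_{\R^N}g(\cdot,u,v,\nabla u,\nabla v)\phi_2\dx;
\end{split}
\end{equation*}
\item[2)] a \emph{strong solution} of \eqref{prob} if the fields $|\nabla u|^{p-2}\nabla u$ and $|\nabla v|^{q-2}\nabla v$ lie in $W^{1,2}_{\rm loc}(\R^N)$ and both equations hold almost everywhere.
\end{itemize}

Guarnotta, Marano, and Moussaoui \cite[Theorem 1.3]{GMM} proved that \eqref{prob} has a solution which is both weak and strong; see \cite{MMM} for the case without convection and \cite{GLM} for a survey. They shift the singular variables and solve the resulting system in a set of functions with bounded gradient. This calls for $C^{1,\alpha}$ regularity, the strong maximum principle, Moser's iteration, and gradient bounds from nonlinear potential theory. Removing the shift takes a second Moser iteration, a local lower estimate for super-solutions, and the second-order estimate of Cianchi and Maz'ya \cite{CM}. A separate approximation argument then shows that the limit is a weak solution. Later, Guarnotta and Marano \cite{GM} obtained weak solutions for all $p,q\in(1,N)$. They changed the gradient bound and the compactness step, and kept the rest of the scheme.

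Our construction of a weak solution needs none of these tools. It rests on three observations.
\begin{itemize}
\item If the reactions are cut at height $n$ and outside the ball of radius $n$, then Schauder's theorem applies on the whole of $X$, and no invariant set has to be found.
\item The explicit radial solution of $-\Delta_r z=\chi_{B_1}$, suitably scaled, bounds the approximating solutions $(u_n,v_n)$ from below.
\item For $-1<\alpha\leq0$ and $0\leq\phi\leq u_n$ one has $u_n^{\alpha}\phi\leq\phi^{1+\alpha}$, so such test functions absorb the singularity. The choice $\phi=u_n$ bounds the energy. The choice $\phi=(u_n-u)^+$, with $u$ the weak limit, gives strong convergence in $X$.
\end{itemize}

The individual devices are familiar. Truncation from above combined with Schauder's theorem, and the test function $u_n$, are used for singular equations in bounded domains by Boccardo and Orsina \cite{BO} and by Giachetti, Mart\'inez-Aparicio, and Murat \cite{GMAM}. Enlarging the class of test functions through Fatou's lemma is also standard there; cf. \cite{BC}. Sub-solutions serve to avoid singularities in convective problems in \cite{LMZ,CLM} and, for one equation in $\R^N$, in \cite{GG1,BG}. In \cite{BG}, a decay condition on the weight puts the singular term, evaluated at the sub-solution, in the dual space. The third observation makes such a condition unnecessary here. Finally, our $L^\infty$ bound comes from the classical level set method \cite{St,LU}, a version of which is applied to singular systems in \cite{GG2}.

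The hypotheses are labelled as in \cite{GMM}. We write $B_\rho$ for the open ball of radius $\rho$ centered at the origin, set $r^*:=\frac{Nr}{N-r}$, and agree that $0^0=1$.
\begin{itemize}
\item[$\underline{\rm H_1(f)}$] For some $\alpha_1\in(-1,0]$, $\beta_1,\delta_1\in[0,q-1)$, $\gamma_1\in[0,p-1)$, $m_1,\hat m_1>0$, and some measurable $a_1\geq0$ with $\essinf_{B_1}a_1>0$, one has
\begin{equation*}
m_1a_1(x)s_1^{\alpha_1}s_2^{\beta_1}\leq f(x,s_1,s_2,\xi_1,\xi_2)\leq\hat m_1a_1(x)\big(s_1^{\alpha_1}s_2^{\beta_1}+|\xi_1|^{\gamma_1}+|\xi_2|^{\delta_1}\big).
\end{equation*}
\item[$\underline{\rm H_1(g)}$] For some $\beta_2\in(-1,0]$, $\alpha_2,\gamma_2\in[0,p-1)$, $\delta_2\in[0,q-1)$, $m_2,\hat m_2>0$, and some measurable $a_2\geq0$ with $\essinf_{B_1}a_2>0$, one has
\begin{equation*}
m_2a_2(x)s_1^{\alpha_2}s_2^{\beta_2}\leq g(x,s_1,s_2,\xi_1,\xi_2)\leq\hat m_2a_2(x)\big(s_1^{\alpha_2}s_2^{\beta_2}+|\xi_1|^{\gamma_2}+|\xi_2|^{\delta_2}\big).
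\end{equation*}
\item[$\underline{\rm H_1(a)}$] $a_i\in L^1(\R^N)\cap L^{\zeta_i}(\R^N)$, $i=1,2$, where $\zeta_i\in(1,+\infty]$ and
\begin{equation*}
\frac1{\zeta_1}+\max\left\{\frac{\beta_1}{q^*},\frac{\gamma_1}{p},\frac{\delta_1}{q}\right\}<\frac pN,\qquad
\frac1{\zeta_2}+\max\left\{\frac{\alpha_2}{p^*},\frac{\gamma_2}{p},\frac{\delta_2}{q}\right\}<\frac qN.
\end{equation*}
\item[$\underline{\rm H_3}$] $a_1\in L^{s_p}_{\rm loc}(\R^N)$ and $a_2\in L^{s_q}_{\rm loc}(\R^N)$, where
\begin{equation*}
\frac1{s_p}+\max\left\{\frac{\gamma_1}{p},\frac{\delta_1}{q}\right\}\leq\frac12,\qquad
\frac1{s_q}+\max\left\{\frac{\gamma_2}{p},\frac{\delta_2}{q}\right\}\leq\frac12.
\end{equation*}
\end{itemize}
The first three conditions together are called ${\rm H_1}$.

\begin{rmk}\label{compare}
Since $1-\frac{r}{r^*}=\frac rN$, all of these conditions are assumed in \cite{GMM}. That paper also requires $N\geq3$, $p,q>2-\frac1N$, $\zeta_i>N$, $s_p>p'N$, $s_q>q'N$, $\essinf_{B_\rho}a_i>0$ for every $\rho$, and
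\begin{equation}\tag{${\rm H_2}$}
\max\{\beta_1,\delta_1\}\max\{\alpha_2,\gamma_2\}<(p-1-\gamma_1)(q-1-\delta_2).
\end{equation}
Condition ${\rm H_2}$ is kept in \cite{GM}. We use none of these further restrictions.
\end{rmk}

\begin{ex}
Take $N=3$, $p=q=2$, $a_1=a_2=e^{-|x|}$, $\alpha_1=\beta_2=-\frac12$, and the other six exponents equal to $\frac12$. Then ${\rm H_1(a)}$ and ${\rm H_3}$ hold, whereas ${\rm H_2}$ fails.
\end{ex}

The result below contains both \cite[Theorem 1.3]{GMM} and \cite[Theorem 2.6]{GM}.

\begin{thm}\label{main}
If ${\rm H_1}$ holds, then \eqref{prob} has a weak solution $(u,v)\in X\cap L^\infty(\R^N)^2$. If ${\rm H_3}$ holds too, this solution is also strong.
\end{thm}

\section{Preliminaries}
We denote by $\|\cdot\|_t$ the norm of $L^t(\R^N)$, by $t'$ the conjugate exponent of $t$, and by $\chi_A$ the characteristic function of $A$. Also, $z^+:=\max\{z,0\}$. The letter $c$ stands for positive constants, which may vary but never depend on the indices $n$ and $k$.

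Let $1<r<N$. The space $D_r:=\mathcal{D}^{1,r}_0(\R^N)$ is the completion of $C^\infty_0(\R^N)$ under the norm $\|\nabla z\|_r$. It is uniformly convex, embeds continuously in $L^{r^*}(\R^N)$, and coincides with $\{z\in L^{r^*}(\R^N):|\nabla z|\in L^r(\R^N)\}$; see \cite[Chapter II]{G}. By Rellich's theorem, the restriction $D_r\to L^r(B_\rho)$ is compact for each $\rho>0$. Hence every bounded sequence in $D_r$ has a subsequence converging weakly and almost everywhere. By duality, extension by zero maps $L^{r'}(B_\rho)$ compactly into $D_r^*$.

The operator $A_r:=-\Delta_r:D_r\to D_r^*$ has two well-known properties.
\begin{itemize}
\item It is of type ${\rm(S)_+}$: if $z_n\rightharpoonup z$ and $\limsup_n\langle A_rz_n,z_n-z\rangle\leq0$, then $z_n\to z$. This follows from uniform convexity and the inequality $\|\nabla z_n\|_r^r-\|\nabla z\|_r^r\leq r\langle A_rz_n,z_n-z\rangle$.
\item It is a homeomorphism. Indeed, $A_r$ is continuous, coercive, and strictly monotone, hence bijective by the Minty--Browder theorem \cite[Theorem 5.16]{B}. Coercivity and ${\rm(S)_+}$ make the inverse continuous.
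\end{itemize}

To pass from weak to strong solutions we use, as in \cite{GMM}, the theorem of Cianchi and Maz'ya \cite[Theorem 2.1]{CM}. The following form of it is contained in \cite[Theorem 1.1]{ACF}.

\begin{thm}\label{stress}
Let $z\in D_r$ solve $-\Delta_rz=h$ in the sense of distributions, with $h\in L^2_{\rm loc}(\R^N)\cap L^{(r^*)'}_{\rm loc}(\R^N)$. Then $|\nabla z|^{r-2}\nabla z\in W^{1,2}_{\rm loc}(\R^N)$.
\end{thm}

The next bound is classical \cite{St,LU}. We include its proof.

\begin{lemma}\label{level}
Let $\frac Nr<\mu<+\infty$, $h\in L^\mu(\R^N)$, and $z\in D_r$. Suppose that $\|h\|_\mu+\|\nabla z\|_r\leq L$ and
\begin{equation*}
\|\nabla(z-k)^+\|_r^r\leq\int_{\R^N}h\,(z-k)^+\dx\quad\forall\,k\geq1.
\end{equation*}
Then $z\leq M$ a.e., where $M$ depends only on $N,r,\mu,L$.
\end{lemma}
\begin{proof}
Let $\omega(k)$ be the measure of $\{z>k\}$, and put
\begin{equation*}
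y(k):=\|(z-k)^+\|_1=\int_k^{+\infty}\omega(t)\,{\rm d}t,\qquad\tau:=\frac1{r-1}\left(\frac rN-\frac1\mu\right)>0.
\end{equation*}
Both $\omega(1)$ and $y(1)$ are at most $\|z\|_{r^*}^{r^*}\leq c$. The inequalities of Sobolev and H\"older give
\begin{equation*}
\|(z-k)^+\|_{r^*}^{r-1}\leq c\,\omega(k)^{1-\frac1\mu-\frac1{r^*}}=c\,\omega(k)^{(r-1)\left(\tau+\frac1{r^*}\right)},
\end{equation*}
whence $y(k)\leq\|(z-k)^+\|_{r^*}\,\omega(k)^{1-\frac1{r^*}}\leq c\,\omega(k)^{1+\tau}$. Since $y'=-\omega$ a.e., we get $\big(y^{\frac\tau{1+\tau}}\big)'\leq-\frac1c$ for almost every $k>1$ with $y(k)>0$. So $y$ vanishes at $1+c\,y(1)^{\frac\tau{1+\tau}}$.
\end{proof}

\emph{From now on ${\rm H_1}$ is in force.} The hypotheses are symmetric in the two equations, with $(p,q,\alpha_1,\beta_1,\gamma_1,\delta_1)$ corresponding to $(q,p,\beta_2,\alpha_2,\delta_2,\gamma_2)$. We therefore write each estimate for the first equation only.

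The inequalities in ${\rm H_1(a)}$ are strict, so we may assume $\zeta_1,\zeta_2<+\infty$. Define $\mu$ and $\kappa$ by
\begin{gather*}
\frac1\mu:=\frac1{\zeta_1}+\max\left\{\frac{\beta_1}{q^*},\frac{\gamma_1}{p},\frac{\delta_1}{q}\right\},\\
\kappa:=\max\left\{\frac{\max\{\alpha_2,\gamma_1,\gamma_2\}}{p-1},\frac{\max\{\beta_1,\delta_1,\delta_2\}}{q-1}\right\}.
\end{gather*}
Then $1<(p^*)'<\frac Np<\mu<+\infty$ and $0\leq\kappa<1$. For $(u,v)\in X$, set
\begin{equation*}
G(u,v):=|v|^{\beta_1}+|\nabla u|^{\gamma_1}+|\nabla v|^{\delta_1},\quad
E(u,v):=1+\|\nabla u\|_p^{p-1}+\|\nabla v\|_q^{q-1}.
\end{equation*}

\begin{lemma}\label{holder}
There is $c>0$ such that
\begin{equation*}
\|b\,G(u,v)\|_t\leq c\,(\|b\|_1+\|b\|_{\zeta_1})\,E(u,v)^\kappa
\end{equation*}
for all $t\in[1,\mu]$, $b\in L^1(\R^N)\cap L^{\zeta_1}(\R^N)$, and $(u,v)\in X$.
\end{lemma}
\begin{proof}
Each summand of $G(u,v)$ has norm at most $cE(u,v)^\kappa$ in $L^{1/\theta}(\R^N)$, where $\theta=\frac{\beta_1}{q^*},\frac{\gamma_1}p,\frac{\delta_1}q$, respectively, and $1/0:=+\infty$. In each case $\frac1s:=\frac1t-\theta$ belongs to $[\frac1{\zeta_1},1]$, so that $\|b\|_s\leq\|b\|_1+\|b\|_{\zeta_1}$. Now apply H\"older's inequality.
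\end{proof}

\section{The truncated system}
\subsection{Solving above a sub-solution}
For $1<r<N$, consider the positive $C^1$ function
\begin{equation*}
z_r(x):=\int_{|x|}^{+\infty}\left(\frac{\min\{t,t^{1-N}\}}N\right)^{\frac1{r-1}}{\rm d}t.
\end{equation*}
Outside $B_1$ it is a multiple of $|x|^{\frac{r-N}{r-1}}$, so $z_r\in D_r$. The field $|\nabla z_r|^{r-2}\nabla z_r=-\frac xN\min\{1,|x|^{-N}\}$ is Lipschitz and has divergence $-\chi_{B_1}$. Put
$$\underline u:=\epsilon^{\frac1{p-1}}z_p,\qquad\underline v:=\epsilon^{\frac1{q-1}}z_q,\qquad 0<\epsilon\leq1.$$
Since $\alpha_1,\beta_2\leq0$, the functions $m_1a_1\underline u^{\alpha_1}\underline v^{\beta_1}$ and $m_2a_2\underline u^{\alpha_2}\underline v^{\beta_2}$ are at least $c\,\epsilon^\kappa$ a.e. in $B_1$, with $c$ independent of $\epsilon$. As $\kappa<1$, we can fix $\epsilon$ so small that
\begin{equation}\label{sub}
A_p\underline u=\epsilon\chi_{B_1}\leq m_1a_1\underline u^{\alpha_1}\underline v^{\beta_1},\qquad
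A_q\underline v=\epsilon\chi_{B_1}\leq m_2a_2\underline u^{\alpha_2}\underline v^{\beta_2}.
\end{equation}

\begin{lemma}\label{approx}
For every integer $n\geq1$, the problem
\begin{equation}\label{trunc}\tag{${\rm P}_n$}
\left\{
\begin{alignedat}{2}
-\Delta_p u&=\min\{f(x,u,v,\nabla u,\nabla v),\,n\chi_{B_n}\}\;\;&&\mbox{in}\;\;\R^N,\\
-\Delta_q v&=\min\{g(x,u,v,\nabla u,\nabla v),\,n\chi_{B_n}\}\;\;&&\mbox{in}\;\;\R^N
\end{alignedat}
\right.
\end{equation}
has a weak solution $(u_n,v_n)\in X$ with $u_n\geq\underline u$ and $v_n\geq\underline v$.
\end{lemma}
\begin{proof}
For $(u,v)\in X$, let
\begin{equation*}
F_1(u,v):=\min\big\{f(\cdot,\max\{u,\underline u\},\max\{v,\underline v\},\nabla u,\nabla v),\,n\chi_{B_n}\big\},
\end{equation*}
and define $F_2$ in the same way from $g$. The map $F_1:X\to L^{p'}(B_n)$ has bounded range, and it is continuous by dominated convergence. As a map into $D_p^*$ it is thus continuous with relatively compact range. The same is then true of
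$$(A_p^{-1}\circ F_1,\,A_q^{-1}\circ F_2):X\to X,$$
which has a fixed point $(u,v)$ by Schauder's theorem.

On the set $\{u<\underline u\}$, hypothesis ${\rm H_1(f)}$, the inequality $\beta_1\geq0$, and \eqref{sub} give
$F_1(u,v)\geq\min\{m_1a_1\underline u^{\alpha_1}\underline v^{\beta_1},n\chi_{B_n}\}\geq\epsilon\chi_{B_1}$. Therefore
\begin{equation*}
\langle A_p\underline u-A_pu,(\underline u-u)^+\rangle=\int_{\R^N}\big(\epsilon\chi_{B_1}-F_1(u,v)\big)(\underline u-u)^+\dx\leq0.
\end{equation*}
Strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ forces $\nabla(\underline u-u)^+=0$, so $u\geq\underline u$. By symmetry $v\geq\underline v$. Hence $(u,v)$ solves \eqref{trunc}.
\end{proof}

\subsection{A priori estimates}
Let $f_n$ be the first right-hand side of \eqref{trunc} evaluated at $(u_n,v_n)$, and write $G_n:=G(u_n,v_n)$, $E_n:=E(u_n,v_n)$. By ${\rm H_1(f)}$,
\begin{equation}\label{growth}
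0\leq f_n\leq\hat m_1a_1G_n\,(1+u_n^{\alpha_1}).
\end{equation}
Since $\alpha_1\leq0$, this implies our key inequality:
\begin{equation}\label{key}
f_n\phi\leq\hat m_1a_1G_n\,(\phi+\phi^{1+\alpha_1})\quad\mbox{whenever}\;\;0\leq\phi\leq u_n.
\end{equation}

\begin{lemma}\label{bounds}
The sequence $\{(u_n,v_n)\}$ is bounded in $X$ and in $L^\infty(\R^N)^2$, while $\{a_1G_n\}$ is bounded in $L^\mu(\R^N)$.
\end{lemma}
\begin{proof}
Use \eqref{key} with $\phi=u_n$, the inequality $u_n^{1+\alpha_1}\leq1+u_n$, and Lemma \ref{holder} with $b=a_1$:
\begin{equation*}
\begin{split}
\|\nabla u_n\|_p^p=\int_{\R^N}f_nu_n\dx&\leq\hat m_1\big(\|a_1G_n\|_1+2\|a_1G_n\|_{(p^*)'}\|u_n\|_{p^*}\big)\\
&\leq cE_n^\kappa\,(1+\|\nabla u_n\|_p).
\end{split}
\end{equation*}
If $\|\nabla u_n\|_p>1$ this gives $\|\nabla u_n\|_p^{p-1}\leq cE_n^\kappa$, and otherwise the same bound holds because $E_n\geq1$. By symmetry $\|\nabla v_n\|_q^{q-1}\leq cE_n^\kappa$. Summing, $E_n\leq cE_n^\kappa$, and $\kappa<1$ yields $E_n\leq c$.

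Lemma \ref{holder} now shows that $\|a_1G_n\|_\mu\leq c$. By \eqref{growth}, $f_n\leq2\hat m_1a_1G_n$ on $\{u_n>1\}$. Testing with $(u_n-k)^+$, $k\geq1$, we see that Lemma \ref{level} applies with $r=p$, $z=u_n$, and $h=2\hat m_1a_1G_n$. Thus $0<u_n\leq c$, and likewise $0<v_n\leq c$.
\end{proof}

\section{Proof of the main result}
By Lemma \ref{bounds}, a subsequence of $\{(u_n,v_n)\}$, not relabelled, converges weakly in $X$ and a.e. to some $(u,v)\in X\cap L^\infty(\R^N)^2$. In particular, $u\geq\underline u>0$ and $v\geq\underline v>0$.

\begin{lemma}\label{strong}
$(u_n,v_n)\to(u,v)$ strongly in $X$.
\end{lemma}
\begin{proof}
The functions $\phi_n:=(u_n-u)^+$ satisfy $0\leq\phi_n\leq u_n\leq c$ and tend to zero almost everywhere. Since $1+\alpha_1>0$ and $\zeta_1<+\infty$, dominated convergence gives
$$b_n:=a_1(\phi_n+\phi_n^{1+\alpha_1})\to0\quad\mbox{in}\;\;L^1(\R^N)\cap L^{\zeta_1}(\R^N).$$
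From $f_n\geq0$, \eqref{key}, and Lemma \ref{holder} with $b=b_n$ we obtain
\begin{equation*}
\langle A_pu_n,u_n-u\rangle\leq\int_{\R^N}f_n\phi_n\dx\leq\hat m_1\|b_nG_n\|_1\leq c\,(\|b_n\|_1+\|b_n\|_{\zeta_1})\to0.
\end{equation*}
The ${\rm(S)_+}$ property yields $u_n\to u$ in $D_p$. By symmetry $v_n\to v$ in $D_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Again, it suffices to treat the first equation. By Lemma \ref{strong} we may assume that $(\nabla u_n,\nabla v_n)\to(\nabla u,\nabla v)$ almost everywhere. As $u,v>0$, it follows that
$$f_n\to\hat f:=f(\cdot,u,v,\nabla u,\nabla v)\quad\mbox{a.e. in}\;\;\R^N.$$
On each ball $B_\rho$ one has $u_n\geq\inf_{B_\rho}\underline u>0$. So $\{f_n\}$ is bounded in $L^\mu(B_\rho)$, by \eqref{growth} and Lemma \ref{bounds}. Hence $\hat f\in L^\mu(B_\rho)$ and, since $\mu>1$, Vitali's theorem gives $f_n\to\hat f$ in $L^1(B_\rho)$. Letting $n\to\infty$ in \eqref{trunc} we get
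\begin{equation}\label{limit}
\langle A_pu,\phi\rangle=\int_{\R^N}\hat f\phi\dx
\end{equation}
for all $\phi\in C^\infty_0(\R^N)$. Moreover, for any $\phi\in D_p$, Fatou's lemma yields
\begin{equation*}
\int_{\R^N}\hat f|\phi|\dx\leq\liminf_{n\to\infty}\int_{\R^N}f_n|\phi|\dx=\langle A_pu,|\phi|\rangle\leq\|\nabla u\|_p^{p-1}\|\nabla\phi\|_p.
\end{equation*}
Both sides of \eqref{limit} are therefore continuous on $D_p$, and by density \eqref{limit} holds for every $\phi\in D_p$. Thus $(u,v)$ is a weak solution of \eqref{prob}.

Now assume ${\rm H_3}$. Since $u\geq\underline u$ and $v$ is bounded, on each ball $B_\rho$ we have
$$0\leq\hat f\leq c_\rho\,a_1\big(1+|\nabla u|^{\gamma_1}+|\nabla v|^{\delta_1}\big),$$
and the right-hand side lies in $L^2(B_\rho)$ by H\"older's inequality and ${\rm H_3}$. Also $\hat f\in L^{(p^*)'}(B_\rho)$, because $\mu>(p^*)'$. Theorem \ref{stress} gives $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\R^N)$. Integrating by parts in \eqref{limit}, we conclude that $-\Delta_pu=\hat f$ a.e. in $\R^N$.
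\end{proof}

\begin{rmk}
Theorem \ref{stress} was used once, after the weak solution had been found. A statement of this kind is implicit in the conclusion: when all exponents vanish and $f=a_1(x)$, the claim that $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\R^N)$ is itself an instance of that theorem.
\end{rmk}

\end{document}
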